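\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{enumerate,hyperref,mathtools}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Lip}{\operatorname{Lip}_0}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Weight}{\operatorname{w}}
\newcommand{\compl}{\stackrel{c}{\hookrightarrow}}

\begin{document}
\title[On complemented embeddings for $\Lip(C(K))$]{On complemented embeddings between $\Lip(C(K))$ and $\Lip(c_0(\varGamma))$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of a theorem of Candido and Kaufmann, which compares $\Lip(C(K))$ with spaces of the form $\Lip(c_0(\varGamma))$. Both of its complemented embeddings come from one explicit $2$-Lipschitz map from $c_0(\varGamma)$ to $C(K)$. The argument applies to every Hausdorff compactum $K$.
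\end{abstract}

\maketitle

\section{Introduction}

Very different Banach spaces can carry isomorphic spaces of Lipschitz functions. Dutrieux and Ferenczi \cite{DutFec} proved that all the spaces $C(K)$, with $K$ infinite, compact and metrizable, have the same Lipschitz-free space as $c_0$ up to isomorphism. By duality, $\Lip(C(K))$ is then isomorphic to $\Lip(c_0)$. Candido and Kaufmann \cite{CanKau} took up the nonmetrizable case. For a large class of compacta they placed $\Lip(C(K))$, by complemented embeddings, between two spaces of the form $\Lip(c_0(\varGamma))$. Later Candido and Guzm\'an \cite{CanGuz} classified the spaces $\Lip(X)$ for all $\mathcal{L}_p$-spaces $X$, and so removed the restriction on $K$. Both \cite{CanKau} and \cite{CanGuz} proceed through large $\ell_\infty$-sums of Lipschitz spaces. This is the usual method in the subject; see \cite{CCD} and the recent survey \cite{Aliaga}.

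The purpose of this note is to prove the main theorem of \cite{CanKau} directly, for arbitrary $K$. The proof needs only Urysohn's lemma and a limit along an ultrafilter. It involves no infinite sums of Banach spaces, no Lipschitz retractions and no Lipschitz-free spaces.

Notation is fixed in Section \ref{sec:term}. Section \ref{sec:main} contains the statements and a comparison with the earlier proofs. We prove two lemmas in Section \ref{sec:aux} and the theorems in Section \ref{sec:proofs}.

\section{Terminology}\label{sec:term}

All Banach spaces are real. For a Banach space $X$, the Lipschitz functions $\varphi:X\to\R$ with $\varphi(0)=0$, normed by their best Lipschitz constant, form the Banach space $\Lip(X)$. Its canonical predual is the Lipschitz-free space $\F(X)$.

Compacta and index sets are assumed to be nonempty. The spaces $C(K)$, $\ell_\infty(\varGamma)$ and $c_0(\varGamma)$ carry the supremum norm, and $(e_i)_{i\in\varGamma}$ are the unit vectors of $c_0(\varGamma)$. We write $[\varGamma]$ for the set of nonempty finite subsets of $\varGamma$, directed by inclusion. For each $a\in c_0(\varGamma)$, the net $(\sum_{i\in F}a_ie_i)_{F\in[\varGamma]}$ converges to $a$ in norm. For a real number or function $u$ we put $u^+=\max\{u,0\}$ and $u^-=(-u)^+$. We will use the inequalities
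\begin{equation}\label{eq:sup}
|u^+-v^+|\leq|u-v|,\qquad \Big|\sup_i u_i-\sup_i v_i\Big|\leq\sup_i|u_i-v_i|,
\end{equation}
the second one for bounded families of real numbers.

The \emph{weight} $\Weight(K)$ of a Hausdorff compactum $K$ is the least size of a base of its topology. When $K$ is infinite, it equals the density character of $C(K)$. A family of nonempty open subsets of $K$ is \emph{cellular} if its members are pairwise disjoint.

The notation $X\sim Y$ means that $X$ and $Y$ are isomorphic, and $X\compl Y$ means that $X$ is isomorphic to a complemented subspace of $Y$. The latter holds whenever there are bounded linear operators $A:X\to Y$ and $B:Y\to X$ with $BA=\Id_X$, for then $A$ is an isomorphic embedding and $AB$ is a projection onto its range.

\section{Objective and main results}\label{sec:main}

Let $\mathcal{B}$ be the class of Hausdorff compacta $K$ for which $C(K)$ is isomorphic to the space of continuous functions on a zero-dimensional Hausdorff compactum. The result we want to reprove is the following.

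\begin{theorem}[Candido, Kaufmann {\cite[Theorem 3]{CanKau}}]\label{thm:CK}
If $K\in\mathcal{B}$ has weight $\kappa$ and contains a cellular family of size $\gamma$, then
\begin{equation}\label{eq:main}
\Lip(c_0(\gamma))\compl\Lip(C(K))\compl\Lip(c_0(\kappa)).
\end{equation}
\end{theorem}

In \cite{CanKau} the first embedding is deduced from the fact that $c_0(\gamma)$ is an absolute Lipschitz retract. The second is the harder one, and both \cite{CanKau} and \cite{CanGuz} obtain it in two steps:
\[\Lip(C(K))\compl\Big(\bigoplus_{\kappa}\Lip(c_0)\Big)_{\ell_\infty}\compl\Lip(c_0(\kappa)).\]
The first step exhausts $C(K)$ by copies of the spaces $\ell_\infty^n$, which come from clopen partitions in \cite{CanKau} and from the $\mathcal{L}_\infty$-structure in \cite{CanGuz}. For the second step, \cite{CanKau} constructs a Lipschitz retraction of a $c_0$-sum onto the union of its summands, and then decomposes the free space of that union. In \cite{CanGuz} the second step rests on the theorem that $\F(X)\sim(\bigoplus_\kappa\F(X))_{\ell_1}$ when $X$ has density $\kappa$, whose proof combines an extension operator with results from \cite{HajNov} and \cite{Kauf}.

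We dispense with the intermediate space, and therefore with both steps. The hypothesis $K\in\mathcal{B}$ is not needed either.

\begin{theorem}\label{thm:main}
The relations \eqref{eq:main} hold for every Hausdorff compactum $K$ of weight $\kappa$ that contains a cellular family of size $\gamma$. In each of them the embedding has distortion at most $2$ and the projection has norm at most $2$.
\end{theorem}

The idea is to sample a continuous function at finitely many points, and to rebuild it from the samples $a_i$ with bump functions $h_i$. The linear formula $\sum_ia_ih_i$ is unbounded on $c_0(\kappa)$ when the bumps overlap heavily, so it has to be used separately for each partition. The formula
\[\sup_ia_i^+h_i-\sup_ia_i^-h_i\]
is $2$-Lipschitz in $a$ however the bumps overlap. It can therefore handle all finite covers by basic open sets at once.

The ingredients have precedents. Ultrafilter limits are used as in \cite[Lemma 1.3]{CCD} and \cite[Lemma 10]{CanKau}. Sampling along finer and finer partitions is the method of \cite[Proposition 11]{CanKau}, where it is credited to Koszmider. The copy of $c_0(\gamma)$ spanned by disjoint bumps is classical. Approximating a function by a supremum of bumps, instead of a sum, is the device of \emph{sup-partitions of unity} from the theory of smooth approximation; see Fry \cite{Fry} and H\'ajek and Johanis \cite{HajJoh}. What we add is the observation that this formula, viewed as a single map on $c_0(\kappa)$, induces the required embedding by composition.

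Theorem \ref{thm:main} contains Theorem \ref{thm:CK}, and its proof is independent of the next result. We include that result because one more short argument yields it, and with it the two isomorphism statements of \cite{CanKau}.

\begin{theorem}[Candido, Guzm\'an {\cite[Corollary 4]{CanGuz}}]\label{thm:iso}
For every infinite Hausdorff compactum $K$,
\[\Lip(C(K))\sim\Lip(c_0(\Weight(K))).\]
\end{theorem}

This includes \cite[Corollary 4]{CanKau}. For $K=\beta\N$ it gives $\Lip(\ell_\infty)\sim\Lip(c_0(2^{\aleph_0}))$, which is \cite[Theorem 5]{CanKau}. As in \cite{CanKau}, we pass from mutual complementation to isomorphism by a theorem of Kaufmann and Pe\l czy\'nski's decomposition method. We note that the longer arguments of \cite{CanKau} and \cite{CanGuz} also produce results on Lipschitz-free spaces, which ours do not recover.

\section{Auxiliary results}\label{sec:aux}

The first lemma says that an approximate inverse of a Lipschitz map, on either side, becomes an exact one-sided inverse on the spaces of Lipschitz functions.

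\begin{lemma}\label{lem:limit}
Let $X$ and $Y$ be Banach spaces, let $Q:X\to Y$ be an $L$-Lipschitz map with $Q(0)=0$, and let $(P_j)_{j\in J}$ be a net of $1$-Lipschitz maps from $Y$ to $X$.
\begin{enumerate}[\upshape(a)]
\item If $P_jQx\to x$ for every $x\in X$, then $\Lip(X)\compl\Lip(Y)$.
\item If $QP_jy\to y$ for every $y\in Y$, then $\Lip(Y)\compl\Lip(X)$.
\end{enumerate}
In both cases the distortion of the embedding and the norm of the projection are at most $L$.
\end{lemma}

\begin{proof}
Take an ultrafilter $\U$ on $J$ that contains every tail $\{j:j\geq j_0\}$. Define $T:\Lip(Y)\to\Lip(X)$ and $S:\Lip(X)\to\Lip(Y)$ by
\[T\psi=\psi\circ Q,\qquad (S\varphi)(y)=\lim_{\U}\big(\varphi(P_jy)-\varphi(P_j0)\big).\]
As a function of $y$, the expression under the limit is $\|\varphi\|$-Lipschitz and vanishes at $0$. In particular it is bounded in $j$, so the limit exists, and it inherits these two properties. Thus $S$ and $T$ are linear operators with $\|S\|\leq1$ and $\|T\|\leq L$. In case (a), since $Q0=0$,
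\[(TS\varphi)(x)=\lim_{\U}\big(\varphi(P_jQx)-\varphi(P_jQ0)\big)=\varphi(x),\]
so $TS=\Id$. In case (b),
\[(ST\psi)(y)=\lim_{\U}\big(\psi(QP_jy)-\psi(QP_j0)\big)=\psi(y),\]
so $ST=\Id$.
\end{proof}

The second lemma provides the map $Q$.

\begin{lemma}\label{lem:sup}
Let $K$ be a Hausdorff compactum and let $(h_i)_{i\in\varGamma}$ be any family of continuous functions from $K$ to $[0,1]$. Then
\[(Qa)(t)=\sup_{i\in\varGamma}a_i^+h_i(t)-\sup_{i\in\varGamma}a_i^-h_i(t)\]
defines a $2$-Lipschitz map $Q:c_0(\varGamma)\to C(K)$ with $Q(0)=0$.
\end{lemma}

\begin{proof}
Clearly $Q(0)=0$, and by \eqref{eq:sup} $Q$ is $2$-Lipschitz as a map into $\ell_\infty(K)$. If $a$ is finitely supported, both suprema are maxima of finitely many continuous functions, so $Qa\in C(K)$. Such vectors are dense in $c_0(\varGamma)$ and $C(K)$ is closed in $\ell_\infty(K)$. Hence $Q$ takes all its values in $C(K)$.
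\end{proof}

\section{Proof of main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For each embedding we will choose points $t_i\in K$ and continuous functions $h_i:K\to[0,1]$, indexed by a set $\varGamma$. Then $Q:c_0(\varGamma)\to C(K)$ is the map of Lemma \ref{lem:sup}, and for $F\in[\varGamma]$ we let $P_F:C(K)\to c_0(\varGamma)$ be the linear contraction
\[P_Ff=\sum_{i\in F}f(t_i)e_i.\]

\emph{The first embedding.} Let $\varGamma=\gamma$ and let $(U_i)_{i\in\gamma}$ be a cellular family. Pick $t_i\in U_i$ and, by Urysohn's lemma, $h_i$ with $h_i(t_i)=1$ and $h_i=0$ off $U_i$. Then $(Qa)(t_i)=a_i^+-a_i^-=a_i$ for all $i$, so
\[P_FQa=\sum_{i\in F}a_ie_i\longrightarrow a\qquad(a\in c_0(\gamma)).\]
Lemma \ref{lem:limit}(a) gives $\Lip(c_0(\gamma))\compl\Lip(C(K))$.

\smallskip
\emph{The second embedding.} If $K$ is finite, then $C(K)$ is isometric to $c_0(\kappa)$, so assume that $K$ is infinite. Let $\varGamma=\kappa$ and fix a base consisting of $\kappa$ nonempty open sets. List as $(V_i,U_i)_{i\in\kappa}$, with repetitions allowed, all pairs of basic sets such that $\overline{V_i}\subset U_i$. Pick $t_i\in V_i$ and, by Urysohn's lemma, $h_i$ with $h_i=1$ on $V_i$ and $h_i=0$ off $U_i$.

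Let $A\subset C(K)$ be finite and let $n\geq1$ be an integer. By continuity and the regularity of $K$, every point of $K$ lies in some $V_i$ such that each $f\in A$ oscillates by at most $1/n$ on $U_i$. By compactness, there is a finite set $F=F(A,n)$ of such indices with $K=\bigcup_{i\in F}V_i$. Thus $\max_{i\in F}h_i=1$ on $K$. For $f\in A$ and $t\in K$ we therefore have
\begin{align*}
(QP_Ff)(t)&=\max_{i\in F}f^+(t_i)h_i(t)-\max_{i\in F}f^-(t_i)h_i(t),\\
f(t)&=\max_{i\in F}f^+(t)h_i(t)-\max_{i\in F}f^-(t)h_i(t).
\end{align*}
If $h_i(t)\neq0$, then $t$ and $t_i$ both lie in $U_i$. So \eqref{eq:sup} gives
\[|(QP_Ff)(t)-f(t)|\leq2\max_{i\in F}|f(t_i)-f(t)|\,h_i(t)\leq\frac2n.\]
Direct the pairs $(A,n)$ by inclusion in $A$ and the usual order in $n$. We have shown that $QP_{F(A,n)}f\to f$ for every $f\in C(K)$, and Lemma \ref{lem:limit}(b) gives $\Lip(C(K))\compl\Lip(c_0(\kappa))$.
\end{proof}

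For Theorem \ref{thm:iso}, disjoint balls in $C(K)$ make up for the possible lack of disjoint open sets in $K$. The use of $\kappa$ disjoint balls, found by Riesz's lemma, is taken from \cite{CanGuz}. The use of larger and larger distant balls is taken from \cite[Section 1]{CCD}.

\begin{proof}[Proof of Theorem \ref{thm:iso}]
Let $\kappa=\Weight(K)$. By \cite[Theorem 3.1]{Kauf} and duality, $\Lip(X)\sim(\bigoplus_{\N}\Lip(X))_{\ell_\infty}$ for every Banach space $X$. By Pe\l czy\'nski's method (see \cite[Theorem 0.2]{CCD}), if $Z\compl W\compl Z$ and $Z\sim(\bigoplus_\N Z)_{\ell_\infty}$, then $Z\sim W$. In view of Theorem \ref{thm:main}, it remains to prove that $\Lip(c_0(\kappa))\compl\Lip(C(K))$.

The set $[\kappa]$ has cardinality $\kappa$, and fewer than $\kappa$ vectors cannot span a dense subspace of $C(K)$. Riesz's lemma and transfinite induction thus give unit vectors $u_F\in C(K)$, $F\in[\kappa]$, at mutual distances at least $1/2$. Put $g_F=16|F|u_F$. For unit vectors $u,v$ and $\lambda\geq\mu\geq0$ we have
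\[\lambda\|u-v\|\leq\|\lambda u-\mu v\|+(\lambda-\mu)\leq2\|\lambda u-\mu v\|.\]
Hence $\|g_F-g_G\|\geq4\max\{|F|,|G|\}$ for $F\neq G$. Consequently, at each $f\in C(K)$ at most one of the $1$-Lipschitz functions
\[r_F(f)=\big(2|F|-\|f-g_F\|\big)^+\]
is nonzero, and all of them vanish at $f=0$.

Since $K$ is infinite, for each $F$ we can choose points $t_{F,i}\in K$ and disjointly supported continuous functions $h_{F,i}:K\to[0,1]$, $i\in F$, with $h_{F,i}(t_{F,i})=1$. For $a\in c_0(\kappa)$, $f\in C(K)$ and $i\in\kappa$ set
\begin{align*}
E_Fa&=g_F+\sum_{k\in F}a_kh_{F,k},\\
(Rf)_i&=\sup_{F\ni i}\min\big\{(f-g_F)^+(t_{F,i}),\,r_F(f)\big\}\\
&\qquad-\sup_{F\ni i}\min\big\{(f-g_F)^-(t_{F,i}),\,r_F(f)\big\}.
\end{align*}
Each $E_F:c_0(\kappa)\to C(K)$ is $1$-Lipschitz. The vector $Rf$ is finitely supported, because at most one $r_F(f)$ is nonzero. Both suprema are $1$-Lipschitz in $f$, so $R:C(K)\to c_0(\kappa)$ is $2$-Lipschitz, and $R(0)=0$.

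If $|F|\geq\|a\|$, then $r_F(E_Fa)\geq|F|\geq\|a\|$, and so $r_G(E_Fa)=0$ for all $G\neq F$. For these $F$ we get $RE_Fa=\sum_{i\in F}a_ie_i$. Thus $RE_Fa\to a$ for every $a\in c_0(\kappa)$, and Lemma \ref{lem:limit}(b), applied to $R$ and $(E_F)_{F\in[\kappa]}$, completes the proof.
\end{proof}

\end{document}
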